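# Actions of large prime order on homotopy homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth manifold homotopy equivalent to a simply connected compact homogeneous space of positive Euler characteristic and dimension $4k+2\ge 6$ admits a non-trivial smooth action of $\mathbb Z/p$ for all large primes $p$. This covers all homotopy complex projective spaces of odd complex dimension. We also show that every homotopy $\mathbb CP^4$ admits such actions for a set of primes of positive density, while infinitely many homotopy quaternionic projective planes admit them for only finitely many primes.

## 1. Introduction

All manifolds and actions in this paper are smooth. A *homotopy $M$* is a closed manifold homotopy equivalent to $M$.

Petrie [Pet72] conjectured that a homotopy $\mathbb CP^n$ with a non-trivial circle action has the Pontryagin classes of $\mathbb CP^n$. This was proved for $n\le4$ in [Dej76, Jam85]. For finite cyclic groups one expects much more flexibility, and the following question goes back to Löffler and Raussen [LR85].

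> **Question.** Does a closed simply connected manifold $X$ admit a non-trivial action of $\mathbb Z/p$ for all but finitely many primes $p$?

Puppe found counterexamples; see [Pup07, Thm. 7]. His obstruction lies in the cohomology ring, so it says nothing when $X$ is homotopy equivalent to a homogeneous space. The basic case of this kind is that of homotopy complex projective spaces; see the survey [Suh90].

Masuda and Tsai [MT85] studied the tangential representations of actions of prime order on these manifolds. Dovermann and Masuda [DM90] showed that the conclusion of Petrie's conjecture fails for cyclic groups of arbitrarily large order (we quote this from [Des02]). Homotopy $\mathbb CP^3$'s have received particular attention, see also [Hug93], and we claim no novelty for them. We know of no earlier answer to the Question for all homotopy $\mathbb CP^n$'s, for any $n>3$.

Here we consider manifolds homotopy equivalent to homogeneous spaces of positive Euler characteristic. We show that the answer is always positive in dimensions $4k+2\geq6$, with a bound on $p$ that depends only on the homotopy type. We also show that it can be negative in dimension $8$.

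## 2. The Main Theorems

**Theorem 2.1.** *Let $n\ge3$ be odd and let $M$ be a closed simply connected $2n$-manifold with $H^{\rm odd}(M;\mathbb Q)=0$. Suppose that $SU(2)$ acts on $M$ and that its maximal torus has finitely many fixed points. Then there is a number $p_0(M)$ such that, for every prime $p\ge p_0(M)$, every homotopy $M$ admits an action of $\mathbb Z/p$ with exactly $\chi(M)$ fixed points.*

**Corollary 2.2.** *Let $n\geq 3$ be odd.*

1. *The conclusion of Theorem 2.1 holds for every simply connected compact homogeneous space $M$ of dimension $2n$ with $\chi(M)>0$.*
2. *Every homotopy $\mathbb CP^n$ admits an action of $\mathbb Z/p$ with $n+1$ fixed points for every prime $p\ge(2^n\,n\cdot n!)^2$.*

The next two theorems concern dimension $8$.

**Theorem 2.3.** *Every homotopy $\mathbb CP^4$ admits an action of $\mathbb Z/p$ with five fixed points for all $p$ in a set of primes of density at least $1/12$.*

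**Theorem 2.4.** *Let $X$ be a homotopy $\mathbb HP^2$ with $|p_1^2[X]|>10^{26}$. Then $X$ admits a non-trivial action of $\mathbb Z/p$ for only finitely many primes $p$. There are infinitely many such $X$.*

**Remark 2.5 (Methods and Organization).** The construction starts from an action on $M$ and changes the tangential representations at the fixed points. This changes the Pontryagin classes modulo $p$. The use of surgery to vary these representations goes back to Petrie and to [MT85, DM90]. Treating the prime $p$ separately from the other primes is the propagation method of Cappell and Weinberger [CW87].

In Section 3 we construct a normal map over the orbit space of the free part of $M$. In Section 4 we show that its surgery obstruction vanishes. This reduces existence to four conditions on the new weights.

Section 5 deals with these conditions. For odd $n$, the fixed points cancel in pairs in the $G$-signature formula, and we solve the remaining congruences by counting points on a curve. For $\mathbb CP^4$ we use a cotangent identity. For $\mathbb HP^2$ we show that the $G$-signature formula allows only finitely many values of $p_1^2$. The power series arguments used there are familiar from circle actions; see e.g. [Jan18]. The main theorems are deduced in Section 6.

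**Remark 2.6.** We do not decide whether every homotopy $\mathbb CP^4$ admits actions for all large primes. We obtain no result on $\mathbb CP^n$ for even $n\ge6$.

## 3. The Normal Invariants

Let $\Gamma=\mathbb Z/p$ with generator $g$, and let $\zeta=e^{2\pi i/p}$. For $w=(w_1,\dots,w_n)\in(\mathbb F_p^\times)^n$, let $g$ act on $\mathbb C^n$ with eigenvalues $\zeta^{w_j}$. Denote the unit disc, the unit sphere and the lens space by $D(w)$, $S(w)$ and $L(w)$. Put
$$e(w)=\prod_j w_j,\qquad s(w)=\prod_j\frac{\zeta^{w_j}+1}{\zeta^{w_j}-1},$$
and let $p_k(w)$ be the $k$-th elementary symmetric function of $w_1^2,\dots,w_n^2$. If $u\in H^2(B\Gamma)$ is the standard generator, then $p_k(L(w))=p_k(w)u^{2k}$.

Throughout Sections 3 and 4 we fix the following data.

* An integer $n\ge3$ and a prime $p\ge n+2$ not dividing the order of $bP_{2n}$.
* A closed oriented simply connected $2n$-manifold $M$ with a homologically trivial $\Gamma$-action. Its fixed set consists of points $x_1,\dots,x_r$, $r\ge1$, with oriented disc neighbourhoods $D(v_1),\dots,D(v_r)$.
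* A closed manifold $X$ and a homotopy equivalence $f:X\to M$, by which we identify their cohomology rings.

**Definition 3.1.** Vectors $w_1,\dots,w_r\in(\mathbb F_p^\times)^n$ are *admissible* if the following hold.

* **(W1)** $e(w_i)=e(v_i)$ for all $i$.
* **(W2)** For $0<2k<n$ there is a class $P_k\in H^{4k}_\Gamma(M;\mathbb Z_{(p)})$ which restricts to $p_k(X)$ on $M$ and to $p_k(w_i)u^{2k}$ at each $x_i$.
* **(W3)** $\sum_i s(w_i)=\sum_i s(v_i)$.
* **(W4)** After an even number of sign changes, the list of all $2rn$ entries of the $v_i$ and the $w_i$ can be divided into pairs of equal elements.

Suppose that admissible vectors are given. By (W1) and the homotopy classification of lens spaces, there are equivariant maps $S(w_i)\to S(v_i)$ of degree one. They induce homotopy equivalences
$$h_i:L(w_i)\to L(v_i).$$
Let $M_0$ be the complement of the open discs around the $x_i$, and let $Y=M_0/\Gamma$. Then $\pi_1Y=\Gamma$ and $\partial Y=\coprod L(v_i)$.

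We write $\mathcal N(Z)=[Z,G/O]$ and denote normal invariants by $\eta$. Under Whitney sum, $\mathcal N$ is the degree zero part of a cohomology theory [MM79].

**Lemma 3.2.** *There is $\nu\in\mathcal N(Y)$ which pulls back to $\eta(f)|_{M_0}$ and restricts to $\eta(h_i)$ on each $L(v_i)$.*

*Proof.* We must show that a given element lies in the image of the homomorphism
$$\mathcal N(Y)\to\mathcal N(M_0)\oplus\bigoplus_i\mathcal N(L(v_i)).$$
It suffices to check this after inverting $p$ and after localizing at $p$.

The group $\Gamma$ acts trivially on $H_*(M_0)$. Indeed, this homology agrees with that of $M$ below degree $2n-1$, and in degree $2n-1$ it is generated by the boundary spheres. Hence the coverings $M_0\to Y$ and $S(v_i)\to L(v_i)$ induce isomorphisms on homology with $\mathbb Z[1/p]$-coefficients, and therefore on $\mathcal N(-)[1/p]$.

Take the element of $\mathcal N(Y)[1/p]$ which pulls back to $\eta(f)|_{M_0}$. It vanishes on $L(v_i)$, because $S(v_i)$ bounds a disc in $M$. The element $\eta(h_i)$ also vanishes in $\mathcal N(L(v_i))[1/p]$, because the lift of $h_i$ is homotopic to a diffeomorphism. This proves the claim away from $p$.

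The stable stems $\pi_j^s$ have no $p$-torsion for $0<j<2p-3$, hence for $0<j\le2n$. The class $p_k$ takes the value $(2k-1)!$ or $2(2k-1)!$, up to sign, on a generator of $\pi_{4k}BSO$. It follows that the maps
$$G/O\to BSO\xrightarrow{(p_k)}\prod_{k>0}K(\mathbb Z,4k)$$
are $p$-local isomorphisms on $\pi_j$ for $j\le2n$. Thus, for a finite complex $Z$ of dimension less than $2n$, the total Pontryagin class gives a natural bijection
$$\mathcal N(Z)_{(p)}\cong 1+\bigoplus_{0<2k<n}H^{4k}(Z;\mathbb Z_{(p)}).$$
This applies to $Y$, $M_0$ and $L(v_i)$. We use the sign convention in which the normal invariant of a homotopy equivalence $h:Z'\to Z$ corresponds to $(h^{-1})^*p(Z')\cdot p(Z)^{-1}$.

Restrict $P=1+\sum P_k$ to $H^*_\Gamma(M_0)=H^*(Y)$, and take the element corresponding to $P\cdot p(Y)^{-1}$. By (W2) it has the required restrictions. ∎

Consider a degree one normal map $F:(W,\partial W)\to(Y,\partial Y)$ with $\partial F=\coprod h_i$. Pass to the $p$-fold covers, attach the discs $D(w_i)$ and $D(v_i)$, and extend the map by coning. This gives an equivariant map of closed $\Gamma$-manifolds
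$$F^+:W^+\to M.$$
The stable framings of the discs $D(w_i)$ trivialize the target bundle over the spheres $S(v_i)$. So the bundle data extend, and $F^+$ is non-equivariantly a degree one normal map.

By the $G$-signature theorem [AS68, §6], (W3) and its Galois conjugates give
$$\operatorname{Sign}(g^j,W^+)=\operatorname{Sign}(g^j,M)\qquad\text{for }0<j<p.\tag{3.1}$$

**Lemma 3.3.** *There is such a normal map $F$ with $\eta(F^+)=\eta(f)$.*

*Proof.* Represent $\nu$ by a normal map. Its boundary is normally bordant to $\coprod h_i$. Attaching the bordisms gives $F$ with $\partial F=\coprod h_i$.

The invariants $\eta(F^+)$ and $\eta(f)$ agree on $M_0$. So $F^+$ is normally bordant to the connected sum of $f$ with a normal map to $S^{2n}$, representing some $\gamma\in\pi_{2n}(G/O)$. We claim that $\gamma$ is divisible by $p$.

The torsion subgroup of $\pi_{2n}(G/O)$ has order prime to $p$. For odd $n$ the group is finite, and the claim follows.

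For even $n$ the group has rank one, and a generator modulo torsion has signature $\pm8|bP_{2n}|$; see [KM63]. By (3.1), the difference of the $\Gamma$-signatures of $W^+$ and $M$ is a multiple of the regular representation. Thus the signature of $\gamma$, which equals $\operatorname{sign}W^+-\operatorname{sign}M$, is divisible by $p$. Since $p\nmid8|bP_{2n}|$, the claim follows again.

Write $\gamma=p\gamma'$ and replace $F$ by its interior connected sum with a representative of $-\gamma'$. This changes $F^+$ by $p$ copies of $-\gamma'$. ∎

## 4. The Surgery Obstruction

Let $F$ be as in Lemma 3.3, and let $\sigma\in L^h_{2n}(\mathbb Z\Gamma)$ be its surgery obstruction relative to the boundary. We use the following standard facts.

* **(A)** Sending $g$ to $\zeta$ identifies $\operatorname{Wh}(\Gamma)$ with the group of units of $\mathbb Z[\zeta]$ congruent to $\pm1$ modulo $\zeta-1$, taken modulo $\pm\zeta^j$. The standard involution on $\operatorname{Wh}(\Gamma)$ is trivial. The torsion $\tau(h_i)$ is the quotient of the Reidemeister torsions of the two lens spaces. The Reidemeister torsion of $L(w)$ is $\prod_j(\zeta^{1/w_j}-1)$, with inverses taken in $\mathbb F_p$. See [Mil66, §§6, 12].
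* **(B)** The kernel of the multisignature on $L^s_{2n}(\mathbb Z\Gamma)$ is zero for even $n$. For odd $n$ it is the image of $L_{2n}(\mathbb Z)=\mathbb Z/2$. See [Wal99, §13A].

**Lemma 4.1.** *The element $\sum_i\tau(h_i)\in\operatorname{Wh}(\Gamma)$ is divisible by $2$.*

*Proof.* Changing the sign of a weight multiplies the Reidemeister torsion by a unit $-\zeta^j$. Perform the sign changes in (W4). Then $\sum\tau(h_i)$ is represented by $\epsilon^2$, where
$$\epsilon=\prod_{a\in\mathbb F_p^\times}(\zeta^{1/a}-1)^{m_a},\qquad \sum_a m_a=0.$$
The number of sign changes was even, so (W1) gives $\prod a^{2m_a}=1$ in $\mathbb F_p$. The element $\epsilon$ is a cyclotomic unit, and
$$\epsilon\equiv\prod a^{-m_a}=\pm1 \pmod{\zeta-1}.$$
By (A) it defines an element of $\operatorname{Wh}(\Gamma)$. ∎

**Lemma 4.2.** *The obstruction $\sigma$ is zero.*

*Proof.* After surgery below the middle dimension, $\sigma$ is represented by a quadratic form on the based free kernel module $K_n(W)$. Its adjoint is the composite
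$$K_n(W)\to K_n(W,\partial W)\cong K_n(W)^*.$$
The duality isomorphism is simple, since $W$ and $Y$ are manifolds. By the exact sequence of the pair, the first map has torsion $\pm\sum\tau(h_i)$.

A change of basis with torsion $y$ changes the torsion of the adjoint by $\pm(y+\bar y)=\pm2y$. By Lemma 4.1 we can therefore make the form simple. So $\sigma$ lifts to an element $\sigma^s\in L^s_{2n}(\mathbb Z\Gamma)$.

The transfer of $\sigma^s$ to $L_{2n}(\mathbb Z)$ is the surgery obstruction of $F^+$. It vanishes because $\eta(F^+)=\eta(f)$. The multisignature of $\sigma^s$ is the difference of the $\Gamma$-signatures of $W^+$ and $M$. It vanishes at the identity by what we have just shown, and at the other elements by (3.1).

By (B), $\sigma^s=0$ for even $n$. For odd $n$, $\sigma^s$ is the image of an element $a\in L_{2n}(\mathbb Z)=\mathbb Z/2$. Its transfer is $pa=a$, so $a=0$. ∎

**Proposition 4.3.** *If $w_1,\dots,w_r$ are admissible, then $X$ admits a $\Gamma$-action with exactly $r$ fixed points, having weights $w_1,\dots,w_r$.*

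*Proof.* By Lemma 4.2 we can make $F$ a homotopy equivalence by surgery relative to the boundary. Then $F^+:W^+\to M$ is a homotopy equivalence with the same normal invariant as $f$. Since $L_{2n+1}(\mathbb Z)=0$, the surgery exact sequence of $M$ shows that $W^+$ is diffeomorphic to $X$. ∎

## 5. The Weights

### 5.1. Odd complex dimension

**Lemma 5.1.** *Let $n=2m+1\ge3$ and let $p\ge(2^n\,n\cdot n!)^2$ be a prime. For all $\sigma_1,\dots,\sigma_m\in\mathbb F_p$ and $e\in\mathbb F_p^\times$ there is $w\in(\mathbb F_p^\times)^n$ with*
$$e(w)=e,\qquad p_k(w)=\sigma_k\quad(1\le k\le m).$$

*Proof.* Put $j=\min(2,m)$, let $c$ be an indeterminate, and consider
$$\varphi(y)=y^n-\sigma_1y^{n-1}+\dots+(-1)^m\sigma_my^{m+1}+cy^j-e^2.$$
Its roots $y_1,\dots,y_n$ have product $e^2$. Choose square roots $\omega_i$ of $y_i$ with product $e$. The field $K=\mathbb F_p(c,\omega_1,\dots,\omega_n)$ has degree at most $d=2^{n-1}n!$ over $\mathbb F_p(c)$. We first show that the degree is exactly $d$, even after extending the constants to $\overline{\mathbb F}_p$.

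Let $E$ be the splitting field of $\varphi$ over $\overline{\mathbb F}_p(c)$, with Galois group $\Pi\subseteq S_n$. The equation $\varphi=0$ expresses $c$ as a rational function of $y$ of degree $n$, so $\Pi$ is transitive. Since $p>n$, all ramification is tame. This rational function has two poles, of orders $2$ and $n-2$. Hence inertia over $c=\infty$ is generated by a product of disjoint cycles of these lengths. As $n-2$ is odd, $\Pi$ contains both cycles separately.

Call two indices equivalent if they are equal or their transposition lies in $\Pi$. The classes are permuted transitively. So they have a common size greater than one, and this size is odd because it divides $n$. The class containing the support of the $2$-cycle is preserved by the $(n-2)$-cycle and contains a third index. It therefore contains all indices, and $\Pi=S_n$.

The subsets $I$ for which $\prod_{i\in I}y_i$ is a square in $E$ form an $S_n$-invariant subspace of $\mathbb F_2^n$ containing $(1,\dots,1)$. Since $n$ is odd, this subspace is either the line spanned by that vector or all of $\mathbb F_2^n$. A place of $E$ over $c=\infty$ has ramification index $2(n-2)$. There the two roots belonging to the $2$-cycle have odd valuation $\pm(n-2)$, so they are not squares. The subspace is therefore the line, and Kummer theory gives degree $d$.

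Thus $K$ is the function field of a geometrically irreducible curve over $\mathbb F_p$. The $y_i$ are units at all places over finite values of $c$, so adjoining their square roots adds no ramification there. The rational function $c(y)$ has at most $n$ finite critical values. By the Riemann–Hurwitz formula, the genus satisfies
$$2g_K-2\le d(n-1),\qquad\text{hence}\qquad 2g_K\le dn.$$
By the Hasse–Weil bound, the number of places of degree one not lying over $\infty$ is at least
$$p+1-dn\sqrt p-d.$$
This is positive, since $\sqrt p\ge2dn$. The values of the $\omega_i$ at such a place give $w$. ∎

### 5.2. Complex dimension four

Write $C_v=\coth(vt)$. We need two identities. The first is the addition formula
$$C_aC_b+C_bC_c+C_cC_a=-1\qquad\text{if }a+b+c=0.\tag{5.1}$$
The second is
$$C_1C_4+C_1C_2^2C_3-C_1^2C_3C_4=1.\tag{5.2}$$
To verify it, put $y=C_1^2$ and note that
$$C_1C_3=\frac{y(y+3)}{3y+1},\qquad C_1C_4-C_2^2=\frac{(3y+1)(y-1)}{4y(y+1)},\qquad C_1C_4-1=\frac{(y+3)(y-1)}{4(y+1)}.$$
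At $t=\pi i/p$ we have $C_v=(\zeta^v+1)/(\zeta^v-1)$.

**Lemma 5.2.** *Let $P$ be an integer with $|P|\ge5$. There are a Galois extension $E/\mathbb Q$ of degree at most $12$, distinct $a_1,\dots,a_5\in E$, and $b_1,b_2,b_3\in E^\times$ with sum zero, with the following property. Put*
$$w_i=(1,4,b_j,-b_k)\quad\text{for }(i,j,k)\text{ a cyclic permutation of }(1,2,3),$$
$$w_4=(1,2,2,3),\qquad w_5=(-1,1,3,4).$$
*Then $e(w_i)=\prod_{l\ne i}(a_i-a_l)$ and $p_1(w_i)=Q(a_i)$ for all $i$, where $Q\in E[a]$ is a quadratic polynomial with leading coefficient $P$.*

*Proof.* Set
$$\kappa=\frac{8P^2-11}{21}\ge9,\qquad h^2=\frac{4P}{\kappa^2-1},\qquad \rho(a)=(a^2-h^2)(a-\kappa h)+\frac6h .$$
Let $a_1,a_2,a_3$ be the roots of $\rho$, and let $a_4=h$, $a_5=-h$. We have
$$h^{-3}\rho(h\xi)=(\xi^2-1)(\xi-\kappa)+\frac{3(\kappa^2-1)^2}{21\kappa+11}\in\mathbb Q[\xi].$$
The discriminant of this cubic is
$$\frac{(\kappa^2-1)^2}{(21\kappa+11)^2}\,\bigl(9\kappa^4+132\kappa^3-18\kappa^2+660\kappa+241\bigr)>0.$$
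Also $\rho(\pm h)\ne0$. So the five numbers $a_i$ are distinct, and they generate a Galois extension $E$ of degree at most $12$.

Let $e_i=\prod_{l\ne i}(a_i-a_l)$, the derivative of $(a^2-h^2)\rho(a)$ at $a_i$. Then $e_4=12$ and $e_5=-12$. For $i\le3$, the equation $\rho(a_i)=0$ gives
$$e_i=-\frac{12a_i}{h}+(a_i^2-h^2)^2=4g_i,\qquad\text{where}\quad g_i=P(a_i^2-h^2)-\frac{9a_i}{2h}-\frac{3\kappa}2.$$
From $\sum_{i\le3}a_i=\kappa h$ and $\sum_{i\le3}(a_i^2-h^2)=4P$ we obtain
$$g_1+g_2+g_3=4P^2-9\kappa.$$
Lagrange interpolation gives $\sum_{i\le5}1/e_i=0$, hence $\sum_{i\le3}1/g_i=0$. Finally, $\prod_{i\le3}(a_i^2-h^2)=36/h^2$ implies
$$-g_1g_2g_3=\delta^2,\qquad \delta=\frac3{4h}(a_1-a_2)(a_1-a_3)(a_2-a_3)\in E.$$

Put $b_i=\delta/g_i$. These numbers have sum zero and satisfy $-b_jb_k=g_i$. This proves $e(w_i)=e_i$. It also gives $b_j^2+b_k^2=g_i+g_1+g_2+g_3$. Define
$$Q(a)=P(a^2-h^2)-\frac{9a}{2h}+\frac{45}2.$$
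Then $Q(h)=18=p_1(w_4)$ and $Q(-h)=27=p_1(w_5)$. For $i\le3$,
$$p_1(w_i)=17+g_i+4P^2-9\kappa=Q(a_i)+\tfrac12(8P^2-21\kappa-11)=Q(a_i).\qquad∎$$

### 5.3. Quaternionic projective planes

**Lemma 5.3.** *There is a finite set $\mathcal S\subset\mathbb Q\cap[-10^{26},10^{26}]$ with the following property. Let $X$ be a homotopy $\mathbb HP^2$, oriented to have signature $1$. Suppose that $\mathbb Z/p$ acts non-trivially on $X$, where $p>10^{24}$. Then $p_1^2[X]\equiv\Phi \pmod p$ for some $p$-integral $\Phi\in\mathcal S$.*

*Proof.* The action is trivial on cohomology. The components $N$ of the fixed set are orientable, of even dimension at most $6$. By Smith theory and the Lefschetz formula, the fixed set has total mod $p$ Betti number at most $3$ and Euler characteristic $3$. Its rational cohomology is therefore three-dimensional and concentrated in even degrees. By Poincaré duality, the fixed set is one of the following:

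* three points;
* a point and a rational homology sphere of dimension $2$, $4$ or $6$;
* a rational homology $\mathbb CP^2$.

There are at most twelve normal weights $v_j$, counted with multiplicity. By Dirichlet's approximation theorem, we can choose the generator of $\mathbb Z/p$ so that they are represented by integers of absolute value at most $p/100$. We make these integers positive by conjugating eigenbundles, and orient the components accordingly.

Let $z_j$ be the Chern roots of the eigenbundles, and let $\mathcal L$ be the Hirzebruch class. The $G$-signature theorem states that
$$\sum_N\Big\langle \mathcal L(N)\prod_j\coth(v_jt+z_j),[N]\Big\rangle=1\tag{5.3}$$
at $t=\pi i/p$.

Put $q=e^{-2t}$, so that $C_v=(1+q^v)/(1-q^v)$. Multiplying (5.3) by $\prod(1-q^{v_j})^4$, taken over all the weights, gives a polynomial equation over $\mathbb Q$ of degree at most $48p/100<p-1$. It has the root $\zeta^{-1}$. Hence **(5.3) holds identically in $t$**.

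For a polynomial $\psi$ in the Pontryagin classes, put
$$I(\psi)=\sum_N\Big\langle\frac{\psi}{\prod_j(v_j+z_j)},[N]\Big\rangle,$$
where $\psi$ is evaluated on the Pontryagin roots of $N$ together with the $v_j+z_j$. The localization formula in mod $p$ equivariant cohomology gives
$$p_1^2[X]\equiv\Phi:=I(p_1^2)\pmod p.$$
The number $\Phi$ is unchanged when all weights are rescaled. The Laurent expansion of (5.3) at $t=0$ gives
$$I(1)=I(p_1)=0,\qquad 7I(p_2)-\Phi=45.\tag{5.4}$$
We now determine the possible values of $\Phi$.

**(1) Three points.** Letting $t\to\infty$ shows that the points have signs $+,+,-$. So (5.3) reads
$$F_1+F_2=F_3+1,$$
where each $F_i$ is a product of four factors $C_v$.

Let $\mathbf v\in\mathbb Z^{12}$ be the vector of all weights. Clearing denominators gives $\sum_{\mu\in\{0,1\}^{12}}c_\mu q^{\langle\mu,\mathbf v\rangle}=0$, with coefficients $c_\mu$ independent of $\mathbf v$. Let $U\subseteq\mathbb R^{12}$ be the subspace defined by all the equations $\langle\mu-\mu',\cdot\rangle=0$ that $\mathbf v$ satisfies. The identity then holds for every vector in $U$ with non-zero entries.

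Suppose $\dim U=1$. There are only finitely many such lines. By Cramer's rule and Hadamard's inequality, $U$ is spanned by an integer vector with entries at most $11^{11/2}<10^6$. So $\Phi$ lies in a fixed finite set, and $|\Phi|\le3(4\cdot10^{12})^2<10^{26}$.

Suppose $\dim U\ge2$. We claim that the weights can be paired so that each pair consists of equal weights at different points.

Divide the twelve coordinate functions on $U$ into proportionality classes. There are at least two classes. Fix one of them. Let $f_i$ be the product of the factors of $F_i$ in this class, and let $k_i$ be their number. Choose $\mathbf v_0\in U$ at which exactly the coordinates in this class vanish. Evaluating the identity at $t\mathbf v+T\mathbf v_0$ and letting $T\to\infty$ gives
$$\pm f_1\pm f_2\pm f_3=1.$$

For $t>0$, each non-constant $f_i$ is greater than $1$ and tends to $1$ as $t\to\infty$. So if one $k_i$ is zero, the other two functions $f_i$ are equal. They then have the same weights, as one sees from their expansions in $q$. In particular, every class occurs at two or more points.

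Now suppose that all $k_i>0$. The odd functions among the $f_i$ must cancel each other, and a single even one cannot equal $1$. So all $k_i$ are even. Another class occurs at two or more points, so two of the $k_i$ equal $2$. The pole at $t=0$ forces the third to equal $2$ as well.

The relation therefore has the form $f+f'=f''+1$ with two factors in each term. Equivalently,
$$1-\frac{f''}{ff'}=\Big(1-\frac1f\Big)\Big(1-\frac1{f'}\Big).$$
Let $a$ and $b$ be the least weights of $f$ and $f'$. The right side begins with a positive multiple of $4q^{a+b}$. Hence each weight below $a+b$ occurs equally often in $f''$ and in $ff'$, and $a+b$ occurs at least twice in $ff'$. So the three sets of weights are $\{a,a+b\}$, $\{b,a+b\}$ and $\{a,b\}$. This proves the claim.

Any two of the points now share exactly two pairs. Consider the two weights shared by the points other than the $i$-th. Let $r_i$ be the sum of their squares. Let $\alpha_i$ be their product, taken with a minus sign for $i=3$. The signed product of the weights at the $i$-th point is then $-\alpha_1\alpha_2\alpha_3/\alpha_i$.

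By (5.4), $\sum\alpha_i=\sum\alpha_ir_i=0$. In particular $\sum\alpha_i^3=3\alpha_1\alpha_2\alpha_3$. Since $p_1^2-2p_2$ is the sum of the fourth powers of the weights, we get
$$\Phi=-\frac{\sum\alpha_ir_i^2}{\alpha_1\alpha_2\alpha_3},\qquad I(p_1^2-2p_2)=\frac{\sum\alpha_i(r_i^2-2\alpha_i^2)}{\alpha_1\alpha_2\alpha_3}=-\Phi-6.$$
Thus $I(p_2)=\Phi+3$, and (5.4) gives $\Phi=4$.

**(2) A point and a rational homology sphere $N$.** The term of $N$ in (5.3) tends to $0$ as $t\to\infty$. So the point has sign $+$. Denote its term by $F$.

If $\dim N=6$, or if $\dim N=4$ with two different normal weights, the term of $N$ is zero. This is impossible, since $F\ne1$.

If $\dim N=4$ with both weights equal to $v$, then $F=1-c+cC_v^4$. Here $c\neq0$ is the second Chern number of the normal bundle. The pole of order four at $\pi i/v$ shows that all weights of the point are multiples of $v$. Since $c$ is an integer, the pole at $0$ shows that they all equal $v$ and that $c=1$. Hence $\Phi=16-12=4$.

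It remains to treat $N=S^2$. Split its normal bundle into line bundles with weights $v_1,v_2,v_3$ and degrees $c_1,c_2,c_3$. With $\theta_v=q^v/(1-q^{2v})$, equation (5.3) becomes
$$F-1=4\,C_{v_1}C_{v_2}C_{v_3}\sum_jc_j\theta_{v_j}.\tag{5.5}$$
Reduction modulo $4$ in $\mathbb Z[[q]]$ shows that each weight of the point has even multiplicity. So $F=C_a^2C_b^2$ with $a\le b$.

By (5.4) we have $\Phi=I\big((p_1-\sum v_j^2)^2\big)$. The sphere contributes zero to this expression, so
$$\Phi=\frac{(2a^2+2b^2-v_1^2-v_2^2-v_3^2)^2}{a^2b^2}.\tag{5.6}$$
The addition formula gives $F-1=4C_aC_bC_{a+b}(\theta_a+\theta_b)$. Hence (5.5) reads
$$\frac{C_aC_bC_{a+b}}{C_{v_1}C_{v_2}C_{v_3}}\,(\theta_a+\theta_b)=\sum_jc_j\theta_{v_j}.\tag{5.7}$$

*Suppose $a<b$.* The $\theta_v$ are linearly independent modulo $2$, so $a$ and $b$ occur among the $v_j$. Let $v$ be the third weight. If $v=a+b$, then $\Phi=4$.

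Otherwise $(C_{a+b}/C_v-1)(\theta_a+\theta_b)$ is a non-zero combination of $\theta_a,\theta_b,\theta_v$. Its lowest exponent is $a+\min(v,a+b)$, and this must be one of $a,b,v$. If $v<a+b$, it follows that $v=b-a$, and $\Phi=4$. If $v>a+b$, it follows that $v=2a+b$ and that the combination is $2\theta_v$. Comparing poles at $t=0$ then gives $v=2b$. So $(a,b,v)$ is proportional to $(1,2,4)$, and $\Phi=121/4$.

*Suppose $a=b$.* The pole of order four at $\pi i/a$ in (5.5) shows that $a$ divides every $v_j$. Rescale so that $a=1$, and order the weights so that $v_1\le v_2\le v_3$. The coefficient of $q$ in (5.7) gives $v_1=1$.

Assume $v_3>3$. Modulo $q^4$, the left side of (5.7) is $2q+6q^3$ if $v_2=1$, and $2q+4q^2+6q^3$ if $v_2=2$. In both cases the coefficients of $q$ and $q^3$ on the right side are equal, a contradiction. If $v_2>2$, the coefficient of $q^2$ is $4$ on the left and $0$ on the right, again a contradiction. So $v_3\le3$, and (5.6) gives finitely many values of $\Phi$, all at most $225$.

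**(3) A rational homology $\mathbb CP^2$.** Letting $t\to\infty$ gives $\operatorname{sign}N=1$.

Suppose $v_1\ne v_2$. Then $z_1,z_2\in H^2(N;\mathbb Q)\cong\mathbb Q$, and $I(1)=0$ says that
$$(z_1/v_1)^2+(z_1/v_1)(z_2/v_2)+(z_2/v_2)^2=0.$$
This forces $z_1=z_2=0$. Then (5.3) becomes $C_{v_1}C_{v_2}=1$, which is false.

So $v_1=v_2=v$. Put $A=\langle z_1^2+z_2^2,[N]\rangle$, $B=\langle z_1z_2,[N]\rangle$ and $y=C_v^2$. Equation (5.3) reads
$$y+Ay(y-1)+B(y-1)^2=1.$$
Thus $B=1$ and $A=-1$. Together with $p_1[N]=3$, this gives $\Phi=4$.

We take $\mathcal S$ to be the set of all values found above. ∎

## 6. Proofs of Main Theorems

*Proof of Theorem 2.1.* Let $T\subset SU(2)$ be the maximal torus. It has $\chi(M)>0$ fixed points. Take a prime $p\ge(2^n\,n\cdot n!)^2$ which divides neither the order of the torsion of $H_*(M)$ nor the order of any finite isotropy group of $T$. These conditions depend only on $M$ and exclude finitely many primes.

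The subgroup $\Gamma\subset T$ of order $p$ acts trivially on homology and has the same fixed set as $T$. Since $n$ is odd, $|bP_{2n}|\le2$. So the assumptions of Section 3 hold for any homotopy equivalence $f:X\to M$.

Let $\iota\in SU(2)$ represent the non-trivial element of the Weyl group. It preserves the orientation of $M$, inverts $T$, and acts on $M^T$ as an involution. If $v_x\in\mathbb Z^n$ is a vector of oriented weights at $x$, then $-v_x$ is one at $\iota x$. The product of the oriented weights is a non-zero invariant of the fixed point, and $n$ is odd. Hence $\iota x\ne x$, and we may choose $v_{\iota x}=-v_x$.

The cohomology $H^*(M;\mathbb Z_{(p)})$ is concentrated in even degrees, so the Serre spectral sequence of the Borel construction for $SU(2)$ collapses. Lift $p_k(X)$ to $H^{4k}_{SU(2)}(M;\mathbb Z_{(p)})$, and let $P_k$ be the restriction of this lift to $\Gamma$. Write $P_k|_x=\sigma_k(x)u^{2k}$. Weyl invariance gives
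$$\sigma_k(\iota x)=(-1)^{2k}\sigma_k(x)=\sigma_k(x).$$

For one point $x$ of each pair $\{x,\iota x\}$, use Lemma 5.1 to choose $w_x$ with
$$e(w_x)=e(v_x),\qquad p_k(w_x)=\sigma_k(x)\quad(0<2k<n).$$
Put $w_{\iota x}=-w_x$. Then (W1) and (W2) hold. Both sums in (W3) vanish, because $s(-w)=-s(w)$. For (W4), change the signs of all $2n$ entries of $v_{\iota x}$ and $w_{\iota x}$ for each pair. Proposition 4.3 now gives the action. ∎

*Proof of Corollary 2.2.* Write $M=K/H$ with $K$ compact, connected and simply connected. Since $\chi(M)>0$, the subgroup $H$ has maximal rank and $H^{\rm odd}(M;\mathbb Q)=0$.

Let $SU(2)$ act through a principal homomorphism $SU(2)\to K$. The image of $T$ lies in a unique maximal torus $T_K$ of $K$. If $T$ fixes a point, then its image lies in a maximal torus of the isotropy group, and this torus must be $T_K$. So $M^T=M^{T_K}$, which is finite. This proves (1).

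For (2), let $SU(2)$ act on $\mathbb CP^n=\mathbb P(\operatorname{Sym}^n\mathbb C^2)$. The homology is torsion-free, and the finite isotropy groups of $T$ have order at most $2n$. So the preceding proof applies to every prime $p\ge(2^n\,n\cdot n!)^2$. ∎

*Proof of Theorem 2.3.* Write $p_1(X)=Px^2$, where $x$ generates $H^2(X)$. Then $P\equiv5\pmod{24}$ by [MT85, Lemma 5.1]; see also [Des02]. Hence $|P|\ge5$ and Lemma 5.2 applies.

By the Chebotarev density theorem, the primes that split completely in $E$ have density at least $1/12$. Discard the primes $p\le7$, and recall that $|bP_8|=28$. After discarding finitely many more, we can reduce the data of Lemma 5.2 modulo a prime of $E$ over $p$, so that the $a_i\in\mathbb F_p$ remain distinct and all weights remain non-zero.

Let $\Gamma$ act on $M=\mathbb CP^4$ through the weights $-a_1,\dots,-a_5$ on $\mathbb C^5$. Then $v_i=(a_i-a_l)_{l\ne i}$, and the equivariant hyperplane class $\tilde x$ restricts to $a_iu$ at $x_i$.

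Condition (W1) is part of Lemma 5.2. Write $Q(a)=Pa^2+\beta a+\gamma$. The class $P_1=P\tilde x^2+\beta\tilde xu+\gamma u^2$ gives (W2). By (5.1) and (5.2), evaluated at $t=\pi i/p$,
$$\sum_is(w_i)=C_1C_4+C_1C_2^2C_3-C_1^2C_3C_4=1=\operatorname{Sign}(g,\mathbb CP^4)=\sum_is(v_i).$$
This is (W3).

For (W4), change the signs of the four entries $-b_1,-b_2,-b_3,-1$ and of the ten entries $a_i-a_l$ with $i>l$. Proposition 4.3 completes the proof. ∎

*Proof of Theorem 2.4.* Orient $X$ to have signature $1$. By assumption $p_1^2[X]\notin\mathcal S$. By Lemma 5.3, a prime $p>10^{24}$ for which $\mathbb Z/p$ acts non-trivially divides the numerator of one of the finitely many non-zero numbers $p_1^2[X]-\Phi$ with $\Phi\in\mathcal S$. This proves the first statement.

Eells and Kuiper [EK62] construct closed $8$-manifolds $X_h$, $h\in\mathbb Z$, with $p_1^2[X_h]=4(2h-1)^2$. These are smoothable when $h(h-1)\equiv0\pmod{56}$, and homotopy equivalent to $\mathbb HP^2$ when $h\equiv0,1\pmod{12}$. All sufficiently large multiples $h$ of $168$ therefore give examples. ∎
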